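# Exact particle and spin conductances of a spin-orbit coupled Fermi gas through a quantum point contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport between two ideal Fermi gases with Raman-induced spin-orbit coupling is solved to all orders in the transparency of the quantum point contact that joins them. For $N$ channels, any Raman parameters and any temperature, we prove that the particle conductance $\sigma_p$, the spin conductance $\sigma_s$ and the conversion coefficients $\sigma_o,\sigma_o'$ obey $\sigma_p+|\sigma_o|\le 2N/h$ and $\sigma_s\ge\sigma_p+|\sigma_o-\sigma_o'|$. For one channel we obtain the whole matrix in closed form, and we find the minimum zero-temperature dissipation at given currents. In the absence of conversion this gives $1/\sigma_p+1/\sigma_s\ge h$. All these bounds are sharp. Spin-orbit coupling therefore cannot raise $\sigma_p$ above $2/h$ per channel, contrary to the second-order theory, but it can raise $\sigma_s$ without limit. The conversion can reach its maximum at zero two-photon detuning.

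## I. Introduction

Two-terminal experiments with cold atoms have measured the conductance of a quantum point contact (QPC), first for particles [1] and then for spin [2]. Raman beams can give a Fermi gas a spin-orbit (SO) coupling [3]. Spin is then no longer conserved in the reservoirs. One may ask how far this can change the two conductances, and how strongly it can convert one current into the other.

Dai and Liu [4] treated this problem to second order in the tunneling amplitude and evaluated the result at unit transparency. They found a particle conductance of up to $4/h$ per channel, a spin conductance that saturates, and a conversion that requires a two-photon detuning. Related cold-atom work concerns tunneling spin currents without SO coupling [5] and spin conversion by gradients [6]. The closest problem in solids is pumping by a precessing magnet. There, general scattering formulas [7,8], quantized pumping on helical edges [9,10], and bounds on the dissipation in terms of the particle current [11,12] are known.

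In this work we solve the problem at arbitrary transparency and find the joint limits on the particle and spin responses. Let $I_\sigma$ be the dc current of spin $\sigma$ from left to right, and let $V_\sigma=\mu_{L\sigma}-\mu_{R\sigma}$. With $I_{p,s}=I_\uparrow\pm I_\downarrow$ and $V_{p,s}=(V_\uparrow\pm V_\downarrow)/2$, the linear response is

$$
\begin{pmatrix}I_p\\ I_s\end{pmatrix}=\begin{pmatrix}\sigma_p&\sigma_o\\ \sigma_o'&\sigma_s\end{pmatrix}\begin{pmatrix}V_p\\ V_s\end{pmatrix}.\tag{1}
$$

An open channel without Raman beams has $\sigma_p=\sigma_s=2/h$. (The spin bias of Ref. [4] is $2V_s$.) We use Floquet scattering theory [13], in the form of the energy ladder known from multiple Andreev reflection [14,15]. To our knowledge the inequalities of Sec. III, the solution and dissipation bound of Sec. IV, and the resulting conductances of the Raman gas are new.

## II. Model

We set $\hbar=1$ and keep $h=2\pi$ in the conductances. Reservoir $j=L,R$ is an ideal Fermi gas with the single-particle Hamiltonian

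$$
\mathcal H_j=\frac{(k_x+k_0s_z)^2+k_\perp^2}{2m}+\frac{\delta}{2}s_z+\frac{\Omega}{2}s_x-\begin{pmatrix}\mu_{j\uparrow}&0\\0&\mu_{j\downarrow}\end{pmatrix}.\tag{2}
$$

Here $s_{x,z}$ are Pauli matrices, $\Omega$ is the Raman coupling, $\delta$ is the detuning, and $E_r=k_0^2/2m$ is the recoil energy. An eigenstate of energy $\epsilon$ has occupation $f(\epsilon)=1/(e^{\epsilon/k_BT}+1)$.

As in the Keldysh calculation of Ref. [4], each reservoir evolves with its own $\mathcal H_j$, and the biases appear as phases in the tunneling term. In the laboratory this means that the Raman frequency difference on side $j$ is offset by $\mu_{j\uparrow}-\mu_{j\downarrow}$, which keeps the spin bias stationary. For $N$ channels,

$$
H_T=\sum_{\nu=1}^N\sum_\sigma \mathcal T_\nu\, e^{-iV_\sigma t}\,\psi^\dagger_{R\nu\sigma}\psi_{L\nu\sigma}+\text{h.c.},\qquad \mathcal T_\nu>0 .\tag{3}
$$

The contact conserves spin, as an optical potential does. Reference [4] assumed instead that it conserves helicity.

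The problem can be written exactly in terms of $2N$-component amplitudes $a$ and $b$ that move to the right and to the left (Appendix A):

$$
a=Ab+\sqrt{1-AA^\dagger}\,\xi_L,\qquad b=Ba+\sqrt{1-BB^\dagger}\,\xi_R .\tag{4}
$$

The spin-$\sigma$ flux is $|a_\sigma|^2-|b_\sigma|^2$, and the $\xi_j$ are independent waves with occupation $f$. Each equation holds at fixed energy in the frame of its own reservoir. The reflection matrices are

$$
A=-\frac{1-i\gamma_L}{1+i\gamma_L},\qquad B=\frac{1-i\gamma_R}{1+i\gamma_R},\qquad \gamma_j=\mathcal T^{1/2}g_j\mathcal T^{1/2},\tag{5}
$$

where $g_j(\epsilon)$ is the retarded Green's function of the contact orbitals.

Equation (4) also describes a waveguide with a Raman-free cross section that carries $N$ modes per spin. In that case $A$ and $B$ are the ordinary reflection matrices of everything to the left and right of the cross section. The general results below use only Eq. (4). The Raman parameters may therefore vary in space and differ between the two sides.

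We assume that $A$ and $B$ are continuous in energy and that $\|A\|,\|B\|\le q<1$. A lossless mode is included by multiplying the matrices by $q$ and letting $q\to1$. This adds a weak relaxation into the same reservoir, and no bound depends on $q$.

An atom that crosses the contact with one spin and returns with the other changes its energy by $\pm(V_\uparrow-V_\downarrow)$. Equation (4) thus defines a ladder of nodes with energies

$$
\epsilon_{2n}=\epsilon+n(V_\uparrow-V_\downarrow),\qquad \epsilon_{2n+1}=\epsilon_{2n}+V_\uparrow .\tag{6}
$$

Even nodes belong to $L$ and odd nodes to $R$. Link $c$ joins nodes $c$ and $c+1$, and it carries spin $\uparrow$ for even $c$ and spin $\downarrow$ for odd $c$. Let $W_{ln}$ be the transmission probability, summed over modes, from the reservoir at node $n$ to the reservoir at node $l$. Define

$$
K(c,c')=\begin{cases}\sum_{n\le c',\;l>c}W_{ln},& c'\le c,\\[2pt] \sum_{n>c',\;l\le c}W_{ln},& c'\ge c.\end{cases}\tag{7}
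$$

The two expressions agree at $c=c'$ by unitarity. With $c_\uparrow=0$ and $c_\downarrow=-1$, the currents at any bias are

$$
I_\sigma=\frac1h\sum_{\sigma'}\int d\epsilon\;\mathcal G_{\sigma\sigma'}(\epsilon)\,[f(\epsilon)-f(\epsilon+V_{\sigma'})],\qquad
\mathcal G_{\sigma\sigma'}=\sum_{c\text{ of spin }\sigma}(-1)^{c-c_{\sigma'}}K(c,c_{\sigma'}).\tag{8}
$$

For $V_s\ne0$ the relative phase of the two Raman fields winds in time. For $V_s=0$ it is static, and Eq. (8) gives the average over it. In linear response $I_\sigma=\sum_{\sigma'}G_{\sigma\sigma'}V_{\sigma'}$, where $G=h^{-1}\int d\epsilon\,(-f')\,\mathcal G$ is evaluated on the periodic ladder with $V_\sigma=0$.

## III. Particle and spin conductances for any number of channels

The following statements hold at any temperature and with arbitrary mixing of the channels. They are proved in Appendix B.

First, at any bias,

$$
|I_p|\le\frac Nh\left(|V_\uparrow|+|V_\downarrow|\right).\tag{9}
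$$

Second, conduction and conversion are limited jointly:

$$
\sigma_p+|\sigma_o|\le\frac{2N}{h},\qquad \sigma_p+|\sigma_o'|\le\frac{2N}{h}.\tag{10}
$$

A fully open contact therefore converts nothing. The value $\sigma_p=4/h$ of Ref. [4] comes from using a second-order formula at unit transparency. It cannot be due to the helicity-conserving contact used there. For one channel that tunneling term also has rank two, so under a pure particle bias its exact transmission is at most 2.

Third, the spin conductance is never below the particle conductance:

$$
\sigma_s\ge\sigma_p+|\sigma_o-\sigma_o'| .\tag{11}
$$

For one uniform magnet facing a reflectionless lead, Eq. (11) reduces to the known inequality $2\,\mathrm{Re}\,g^{\uparrow\downarrow}\ge g^\uparrow+g^\downarrow$ for the spin-mixing conductance [16]. Here both sides may reflect, with any spin texture and with full phase coherence.

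## IV. Particle and spin conductances for a single channel

For $N=1$ the linear response can be summed in closed form (Appendix C). We take $T=0$, so that $A$ and $B$ are evaluated at the Fermi level. At $T>0$ the resulting $G(\epsilon)$ is averaged with the weight $-f'$.

Cut the ladder at a link of spin $\sigma$. Let $\alpha_\sigma$ and $\beta_\sigma$ be the reflection amplitudes of the halves that begin with the $L$ node and the $R$ node, respectively. With $\bar\sigma$ the opposite spin, they satisfy

$$
\alpha_\sigma=A_{\sigma\sigma}+\frac{A_{\uparrow\downarrow}A_{\downarrow\uparrow}\,\beta_{\bar\sigma}}{1-A_{\bar\sigma\bar\sigma}\beta_{\bar\sigma}},\qquad
\beta_\sigma=B_{\sigma\sigma}+\frac{B_{\uparrow\downarrow}B_{\downarrow\uparrow}\,\alpha_{\bar\sigma}}{1-B_{\bar\sigma\bar\sigma}\alpha_{\bar\sigma}} .\tag{12}
$$

Each amplitude is the unique root of a quadratic equation in the unit disk. Writing $\alpha$ and $\beta$ for the corresponding diagonal matrices, define

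$$
\tau_\sigma=\frac{(1-|\alpha_\sigma|^2)(1-|\beta_\sigma|^2)}{|1-\alpha_\sigma\beta_\sigma|^2},\qquad
t^L_{\sigma\bar\sigma}=\frac{(1-|\beta_\uparrow|^2)(1-|\beta_\downarrow|^2)\,|A_{\sigma\bar\sigma}|^2}{|\det(1-A\beta)|^2}.\tag{13}
$$

The quantity $t^R_{\sigma\bar\sigma}$ is defined in the same way with $A\to B$ and $\beta\to\alpha$.

First, the resistance matrix obeys the series law

$$
\frac{G^{-1}}{h}=\Gamma_L^{-1}+\Gamma_R^{-1}-\begin{pmatrix}1/\tau_\uparrow&0\\0&1/\tau_\downarrow\end{pmatrix},\qquad
\Gamma_j=\begin{pmatrix}\tau_\uparrow&-t^j_{\uparrow\downarrow}\\-t^j_{\downarrow\uparrow}&\tau_\downarrow\end{pmatrix}.\tag{14}
$$

The last term resembles the Sharvin correction for incoherent interfaces [17]. Equation (14), however, is exact for the coherent system.

Second, the dissipated power $P=V_pI_p+V_sI_s$ satisfies

$$
P\ge\frac h2\left(I_p^2+\min\{I_p^2,I_s^2\}\right).\tag{15}
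$$

The first term alone is the optimal-pump bound of Ref. [11], applied to two modes on each side. The second term is the unavoidable cost of carrying spin, and it doubles the bound when $|I_s|\ge|I_p|$.

If $\sigma_o=\sigma_o'=0$, then $P=I_p^2/\sigma_p+I_s^2/\sigma_s$. Choosing $I_s=I_p$ in Eq. (15) gives

$$
\frac1{\sigma_p}+\frac1{\sigma_s}\ge h .\tag{16}
$$

Any gain of $\sigma_s$ above $2/h$ thus lowers $\sigma_p$, and $\sigma_s\to\infty$ requires $\sigma_p\le1/h$ in the limit.

Third, for $N$ independent channels, as assumed in Ref. [4],

$$
P\ge h\,\min\left\{\frac{I_p^2+I_s^2}{2N},\;\frac{I_p^2}{2N-1}\right\}.\tag{17}
$$

## V. Particle and spin conductances for $\delta=0$

We now apply Eq. (14) to two geometries. The calculations are in Appendix D.

**Homogeneous reservoirs.** Take two identical three-dimensional gases joined at a point, as in Ref. [4]. With a cutoff $\Lambda$ on the transverse energy, the local Green's function at the Fermi energy $\epsilon_F$ is

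$$
g=\frac{m}{4\pi^2}\int dk_x\sum_\pm\Pi_\pm(k_x)\,\ln\frac{E_\pm(k_x)-\epsilon_F-i0}{E_\pm(k_x)-\epsilon_F+\Lambda}.\tag{18}
$$

Here $E_\pm=k_x^2/2m+E_r\pm\sqrt{(k_0k_x/m+\delta/2)^2+\Omega^2/4}$ are the two bands, and $\Pi_\pm$ are their spin projectors.

For $\delta=0$ the $s_z$ part of the integrand is odd in $k_x$, so $g$ commutes with $s_x$. Let $g_{1,2}$ be its eigenvalues, and set $\theta_{1,2}=\arctan(i\mathcal Tg_{1,2})$ with $0<\mathrm{Re}\,\theta_{1,2}<\pi/2$. Then $\sigma_o=\sigma_o'=0$ and

$$
\sigma_p=\frac{2\tau}{h}\,\zeta,\qquad \sigma_s=\frac{2\tau}{h}\,\frac1\zeta,\qquad
\tau=\sin^2\mathrm{Re}(\theta_1+\theta_2),\qquad
\zeta=\frac{\cos\mathrm{Re}(\theta_1-\theta_2)}{\cosh\mathrm{Im}(\theta_1-\theta_2)} .\tag{19}
$$

For $\Omega\neq0$ one has $g_1\ne g_2$, and hence $\zeta<1$. As $\mathcal T$ increases, $\mathrm{Re}(\theta_1+\theta_2)$ runs from $0$ to $\pi$, so $\tau=1$ is always reached. At that point $\sigma_p<2/h<\sigma_s$. The Raman coupling lowers the particle plateau and raises the spin plateau by the same factor.

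**Illuminated waveguide.** Take a single-mode guide with a spin-independent barrier of transmission $\tau_0$. Raman beams of strengths $\Omega_L$ and $\Omega_R$ cover the two semi-infinite wings. We tune $\epsilon_F$ close to the helical gap [18] and let $\Omega_j/E_r\to0$ at fixed $e_j=2(\epsilon_F-E_r)/\Omega_j$. Each wing then reflects only one spin, and flips it, with probability

$$
\rho_j=\begin{cases}1,&|e_j|\le1,\\ \big(|e_j|-\sqrt{e_j^2-1}\big)^2,&|e_j|>1.\end{cases}\tag{20}
$$

If $k_0$ has the same sign on both sides,

$$
G^{-1}=h\begin{pmatrix}1/\tau_0&\rho_L\\ \rho_R&1/\tau_0\end{pmatrix}.\tag{21}
$$

For $\rho_L=\rho_R=\rho$ this gives

$$
\sigma_p=\frac2h\,\frac{\tau_0}{1+\tau_0\rho},\qquad \sigma_s=\frac2h\,\frac{\tau_0}{1-\tau_0\rho}.\tag{22}
$$

At $\tau_0=1$, Eq. (16) is an equality for every $\rho$, and $\sigma_s$ diverges as $\rho\to1$. An atom is then trapped between the wings. It moves right with spin up and left with spin down, so it carries spin on every crossing.

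The same guide has $P=h(I_\uparrow^2+I_\downarrow^2+2\rho I_\uparrow I_\downarrow)$. The choices $\rho=0$ and $\rho\to1$ attain the two branches of Eq. (15), so that bound is sharp for every pair of currents. Equation (17) is attained by $N$ open channels, of which none or one is dressed.

The divergence of $\sigma_s$ signals a nonlinear response. For $\tau_0=1$, $\Omega_j=\Omega$, $T=V_p=0$ and $\epsilon_F=E_r$, Eq. (8) gives $I_s\to\Omega/h$ as $V_s\to0^+$. This is the spin analog of the finite low-bias current of a ballistic superconducting contact [15].

If $k_0$ is reversed on the right side and $\tau_0=1$, one finds instead

$$
\sigma_p=\frac{2-\rho_L-\rho_R}{h},\qquad \sigma_o=-\sigma_o'=\frac{\rho_L+\rho_R}{h},\qquad \sigma_s=\frac{2+\rho_L+\rho_R}{h}.\tag{23}
$$

Equations (10) and (11) are now equalities over the whole range $0\le\sigma_p\le2/h$. With $N$ copies of the guide they are sharp for every $N$. Equation (9) is attained at $\rho_j=0$ for biases of equal sign, and at $\rho_j\to1$ for biases of opposite sign.

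At $\rho_j\to1$ the contact has $\sigma_p=0$ and transfers one atom per cycle of the relative Raman phase, like the helical pump of Ref. [9]. By Eq. (10), no single-channel contact converts more strongly. Conversion therefore does not require a detuning.

## VI. Particle and spin conductances for $\delta\neq0$

We return to the homogeneous reservoirs, now with arbitrary $\delta$. The matrix $B$ follows from Eqs. (5) and (18). It is symmetric, and $A=-B$. Equations (12) and (13) reduce to $\alpha_\sigma=-\beta_\sigma$ and

$$
\beta_\sigma=B_{\sigma\sigma}-\frac{B_{\uparrow\downarrow}^2\,\beta_{\bar\sigma}}{1+B_{\bar\sigma\bar\sigma}\beta_{\bar\sigma}},\qquad
\tau_\sigma=\frac{(1-|\beta_\sigma|^2)^2}{|1+\beta_\sigma^2|^2}.\tag{24}
$$

With $w=|B_{\uparrow\downarrow}|^2/|(1+B_{\uparrow\uparrow}\beta_\uparrow)(1+B_{\downarrow\downarrow}\beta_\downarrow)|$, the conductances are

$$
\sigma_{p,s}=\frac{(\tau_\uparrow+\tau_\downarrow)(1+w^2)\mp4w\sqrt{\tau_\uparrow\tau_\downarrow}}{h\,(1-w^2)},\qquad
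\sigma_o=\sigma_o'=\frac{\tau_\uparrow-\tau_\downarrow}{h}\,\frac{1+w^2}{1-w^2}.\tag{25}
$$

Reversing $\delta$ exchanges the two spins. Hence $\sigma_{p,s}$ are even in $\delta$ and $\sigma_o$ is odd. In this geometry the parity rule found in Ref. [4] holds to all orders, and the two conversion coefficients are exactly equal. Equation (25) also gives $\sigma_p\sigma_s-\sigma_o^2=4\tau_\uparrow\tau_\downarrow/h^2\le4/h^2$.

## VII. Conclusions

We have obtained the particle and spin currents through a QPC between Raman-dressed Fermi gases at arbitrary transparency, together with sharp limits on them. SO coupling enhances the spin conductance, which has no upper bound. The particle conductance and the conversion share a total of $2/h$ per channel. The bounds are approached in an illuminated waveguide as $\Omega/E_r\to0$.

All results concern noninteracting atoms. Equations (9)–(11) allow any temperature and any channel mixing. Equations (15)–(17) have been proved only for independent channels in linear response at $T=0$.

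## Appendix A: The calculation of the currents

Let $u$ and $v$ be the amplitudes of a scattering state on the left and right contact orbitals, multiplied by $\mathcal T^{1/2}$. In the frame of each reservoir, the Lippmann–Schwinger equations read

$$
u=u_0+\gamma_Lv,\qquad v=v_0+\gamma_Ru .
$$

The incident amplitudes $u_0$ and $v_0$ are independent, with covariances $f\,i(\gamma_j-\gamma_j^\dagger)/2\pi$ per unit energy. The spin-$\sigma$ current is $2\,\mathrm{Im}\,v_\sigma^\dagger u_\sigma$. It equals $|a_\sigma|^2-|b_\sigma|^2$ for $a,b=(u\pm iv)/\sqrt2$. Substitution gives

$$
(1+i\gamma_L)a=-(1-i\gamma_L)b+\sqrt2\,u_0,\qquad (1+i\gamma_R)b=(1-i\gamma_R)a-i\sqrt2\,v_0 .
$$

Since $1-AA^\dagger=2(1+i\gamma_L)^{-1}\,i(\gamma_L-\gamma_L^\dagger)\,(1-i\gamma_L^\dagger)^{-1}$, and likewise for $B$, these are Eqs. (4) and (5).

Each node, together with its reservoir modes, is a unitary scatterer. For $q<1$ the multiple-reflection series converges. The ladder then has a unitary scattering matrix, and $W_{ln}$ decays exponentially with $|l-n|$.

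For $V_s\ne0$, different periods of the ladder have different energies and do not interfere in the time average. For $V_s=0$, a relative Raman phase $\varphi$ multiplies the amplitudes in period $n$ by $e^{in\varphi}$. The average over $\varphi$ then removes the same cross terms.

With $f_n=f(\epsilon_n)$, the flux through link $c$ toward increasing $n$ is

$$
j_c=\sum_{n\le c<l}(W_{ln}f_n-W_{nl}f_l).
$$

It vanishes for uniform $f_n$. It equals $K(c,c')$ when the nodes $n\le c'$ are full and the others are empty. By linearity,

$$
j_c=\sum_{c'}K(c,c')\,(f_{c'}-f_{c'+1}).\tag{A1}
$$

The physical current is $hI_\sigma=(-1)^{c_\sigma}\int d\epsilon\,j_{c_\sigma}$. For $c'=c_{\sigma'}+2n$ we have

$$
f_{c'}-f_{c'+1}=(-1)^{c_{\sigma'}}[f(\epsilon_{2n})-f(\epsilon_{2n}+V_{\sigma'})],\qquad K(c,c';\epsilon)=K(c-2n,c'-2n;\epsilon_{2n}).
$$

Using $\epsilon_{2n}$ as the integration variable in each term gives Eq. (8).

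## Appendix B: The bounds for $N$ channels

The kernel $K$ has three properties.

1. It is nonnegative.
2. It does not increase when either argument moves away from the other, because this only removes terms from Eq. (7).
3. It satisfies $K(c,c)\le N$. The transmission matrix from the nodes $n\le c$ to the nodes $l>c$ is a block of a unitary matrix, so its singular values are at most 1. It factors through the $N$ forward amplitudes on link $c$, so its rank is at most $N$.

With $c'=c_{\sigma'}$, Eq. (8) gives

$$
\mathcal G_{\uparrow\sigma'}+\mathcal G_{\downarrow\sigma'}=K(c',c')-S_+-S_-,\qquad S_\pm=\sum_{n\ge1}(-1)^{n-1}K(c'\pm n,c').
$$

Each $S_\pm$ is an alternating series with nonincreasing terms, so $0\le S_\pm\le K(c',c')$. Therefore

$$
|\mathcal G_{\uparrow\sigma'}+\mathcal G_{\downarrow\sigma'}|\le N .\tag{B1}
$$

Together with $\int d\epsilon\,|f(\epsilon)-f(\epsilon+V)|=|V|$, this proves Eq. (9).

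On the periodic ladder we also have $\mathcal G_{\sigma\uparrow}+\mathcal G_{\sigma\downarrow}=\sum_{c'}(-1)^{c_\sigma-c'}K(c_\sigma,c')$. The same argument bounds the modulus of this sum by $N$. Property 1 gives $\mathcal G_{\sigma\bar\sigma}\le0$.

These inequalities survive the thermal average. Equation (10) follows because $\sigma_p\pm\sigma_o$ are twice the column sums of $G$, and $\sigma_p\pm\sigma_o'$ are twice its row sums. Equation (11) follows because $\sigma_s-\sigma_p\pm(\sigma_o-\sigma_o')$ equal $-4G_{\uparrow\downarrow}$ and $-4G_{\downarrow\uparrow}$.

## Appendix C: The single-channel solution

**Reflection amplitudes.** Terminate one link of a node with a half-ladder and sum the reflections. This gives Eq. (12). Each map in Eq. (12) is a Möbius map. Since $\|A\|,\|B\|\le q$, it sends the closed unit disk into the disk of radius $q$. The composition of two such maps therefore has a unique fixed point in the disk.

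**Series law.** By Eq. (A1), the linear currents $hI_\sigma$ are the fluxes on the periodic ladder with $f_n$ replaced by the potentials $-\epsilon_n$.

Cut a link of spin $\sigma$. By unitarity, its two halves emit independent waves of intensities $(1-|\alpha_\sigma|^2)\ell_\sigma$ and $(1-|\beta_\sigma|^2)r_\sigma$. Here $\ell_\sigma$ and $r_\sigma$ are weighted averages of the potentials in the respective halves. Summing the reflections between the halves gives

$$
hI_\sigma=\tau_\sigma(\ell_\sigma-r_\sigma).\tag{C1}
$$

Next cut both links of an $L$ node. The node is fed by its own reservoir and by two disjoint half-ladders with potentials $r_\uparrow$ and $r_\downarrow$. The coefficient of $r_\sigma$ in $hI_\sigma$ is $-\tau_\sigma$, by Eq. (C1).

A wave $e$ emitted into link $\bar\sigma$ produces $a=(1-A\beta)^{-1}Ae$, and hence a flux $(1-|\beta_\sigma|^2)|a_\sigma|^2$ on link $\sigma$. Direct multiplication gives

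$$
[(1-A\beta)^{-1}A]_{\sigma\bar\sigma}=\frac{A_{\sigma\bar\sigma}}{\det(1-A\beta)} .
$$

The coefficient of $r_{\bar\sigma}$ in $hI_\sigma$ is therefore $t^L_{\sigma\bar\sigma}$.

The currents vanish when the three potentials are equal. The node's own reservoir thus contributes with the coefficient $\tau_\sigma-t^L_{\sigma\bar\sigma}$. This coefficient is strictly positive because $1-AA^\dagger>0$, so $\Gamma_L$ is invertible.

Let $x_\sigma$ be the potential of the $L$ node of the link minus $r_\sigma$. Let $y_\sigma$ be $\ell_\sigma$ minus the potential of its $R$ node. By periodicity, both are the same on all links of spin $\sigma$. We have shown that $hI=\Gamma_Lx$, and the same argument at an $R$ node gives $hI=\Gamma_Ry$. Finally,

$$
x_\sigma+y_\sigma=V_\sigma+\ell_\sigma-r_\sigma=V_\sigma+hI_\sigma/\tau_\sigma .
$$

Eliminating $x$ and $y$ proves Eq. (14).

**Dissipation.** By Eq. (14), $P=h\,I^{\mathsf T}(X_L+X_R)I$, where $X_j=\Gamma_j^{-1}-\frac12\mathrm{diag}(1/\tau_\sigma)$. It suffices to show for each side that

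$$
I^{\mathsf T}X_jI\ge\tfrac12\min\{I_\uparrow^2+I_\downarrow^2,\;(I_\uparrow+I_\downarrow)^2\}.\tag{C2}
$$

Take $j=L$, and write $t=t^L_{\uparrow\downarrow}$ and $t'=t^L_{\downarrow\uparrow}$. Consider the matrix

$$
\hat A=-\beta^*+\sqrt{1-|\beta|^2}\,(1-A\beta)^{-1}A\,\sqrt{1-|\beta|^2}.
$$

It is the reflection matrix of the node seen through lossless barriers with reflection amplitudes $\beta_\sigma$, so it is a contraction. Its diagonal entries are $(\alpha_\sigma-\beta_\sigma^*)/(1-\alpha_\sigma\beta_\sigma)$, with squared moduli $1-\tau_\sigma$. Its off-diagonal entries have squared moduli $t$ and $t'$. Consequently

$$
0\le\det(1-\hat A^\dagger\hat A)=1-\mathrm{Tr}\,\hat A^\dagger\hat A+|\det\hat A|^2,\qquad
|\det\hat A|\le\sqrt{(1-\tau_\uparrow)(1-\tau_\downarrow)}+\sqrt{tt'} .
$$

Put $\lambda=tt'/\tau_\uparrow\tau_\downarrow<1$ and $z_\sigma=(1-\tau_\sigma)/\tau_\sigma$. The two inequalities combine to

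$$
\frac{t+t'}{\tau_\uparrow\tau_\downarrow}\le1+\lambda+2\sqrt{\lambda z_\uparrow z_\downarrow}\le1+\lambda+(1+\lambda)\sqrt{z_\uparrow z_\downarrow}.\tag{C3}
$$

The entries of $X_L$ satisfy

$$
X_{\sigma\sigma}=\frac12+\frac{(1+\lambda)z_\sigma+2\lambda}{2(1-\lambda)},\qquad
X_{\uparrow\downarrow}+X_{\downarrow\uparrow}=\frac{t+t'}{\tau_\uparrow\tau_\downarrow(1-\lambda)}\ge0 .
$$

If $I_\uparrow I_\downarrow\ge0$, these give $I^{\mathsf T}X_LI\ge(I_\uparrow^2+I_\downarrow^2)/2$ at once. If $I_\uparrow I_\downarrow<0$, Eq. (C3) gives

$$
I^{\mathsf T}X_LI-\frac{I_p^2}{2}\ge\frac{(1+\lambda)\left(\sqrt{z_\uparrow}\,I_\uparrow+\sqrt{z_\downarrow}\,I_\downarrow\right)^2+2\lambda I_p^2}{2(1-\lambda)}\ge0 .
$$

The right side is treated identically. This proves Eq. (C2), and hence Eq. (15).

For independent channels, each one dissipates at least $h(I_{p,\nu}^2+I_{s,\nu}^2)/2$ or at least $hI_{p,\nu}^2$. If the first alternative holds for all channels, the Cauchy–Schwarz inequality gives the first term of Eq. (17). Otherwise one channel dissipates at least $hI_{p,\nu}^2$, and each of the others at least $hI_{p,\nu}^2/2$. Cauchy–Schwarz then gives $hI_p^2/(2N-1)$.

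## Appendix D: The two geometries

**Homogeneous reservoirs.** For $A=-B$ with $B$ symmetric, the choice $\alpha=-\beta$ solves Eq. (12) and gives Eq. (24). From Eq. (24),

$$
\det(1+B\beta)=(1+\beta_\sigma^2)(1+B_{\bar\sigma\bar\sigma}\beta_{\bar\sigma})
$$

for either $\sigma$. All four $t^j_{\sigma\bar\sigma}$ therefore equal $w\sqrt{\tau_\uparrow\tau_\downarrow}$. Inverting Eq. (14) gives

$$
hG=\frac1{1-w^2}\begin{pmatrix}\tau_\uparrow(1+w^2)&-2w\sqrt{\tau_\uparrow\tau_\downarrow}\\-2w\sqrt{\tau_\uparrow\tau_\downarrow}&\tau_\downarrow(1+w^2)\end{pmatrix},
$$

which is Eq. (25).

For $\delta=0$, put $\chi=\pi/4-(\theta_1+\theta_2)/2$ and $\eta=(\theta_2-\theta_1)/2$. The eigenvalues of $B$ are $\tan(\chi\pm\eta)$, so

$$
B_{\sigma\sigma}=\frac{\sin2\chi}{\cos2\chi+\cos2\eta},\qquad B_{\uparrow\downarrow}=\frac{\sin2\eta}{\cos2\chi+\cos2\eta}.
$$

Substitution shows that $\beta_\sigma=\tan\chi$ solves Eq. (24), with $B_{\uparrow\downarrow}/(1+B_{\sigma\sigma}\beta_\sigma)=\tan\eta$. This root lies in the unit disk because $|\mathrm{Re}\,\chi|<\pi/4$. Hence $\tau_\sigma=\cos^2(2\,\mathrm{Re}\,\chi)$ and $w=|\tan\eta|^2$. Since $(1-w)/(1+w)=\zeta$, Eq. (19) follows.

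**Illuminated waveguide.** In a wing, the solutions at energy $E=E_r+\epsilon$ have the form $e^{ikx}(u_\uparrow e^{ik_0x},\,u_\downarrow e^{-ik_0x})$, with

$$
\left[\frac{(k+k_0)^2}{2m}-E\right]\left[\frac{(k-k_0)^2}{2m}-E\right]=\frac{\Omega^2}{4}.
$$

Let $\Omega/E_r\to0$ at fixed $\epsilon/\Omega$. Two roots tend to $\mp2k_0$. They describe free left-moving $\uparrow$ atoms and free right-moving $\downarrow$ atoms. The other two roots tend to zero and satisfy

$$
\left(\frac{k_0k}{m}s_z+\frac\Omega2 s_x\right)u=\epsilon u .
$$

They mix right-moving $\uparrow$ atoms with left-moving $\downarrow$ atoms.

At the edge of the wing, continuity of the wave function and its derivative matches the four waves $e^{\pm ik_0x}|\sigma\rangle$ separately, up to terms of order $\Omega/E_r$. The reflection amplitude is then the ratio of the spinor components in the outgoing or decaying solution. This gives Eq. (20).

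Including the barrier in $A$, we obtain

$$
|A_{\sigma\sigma}|^2=1-\tau_0,\qquad |A_{\uparrow\downarrow}|^2=\tau_0^2\rho_L,\qquad A_{\downarrow\uparrow}=0 .
$$

The only nonzero entry of $B$ has squared modulus $\rho_R$. It is $B_{\downarrow\uparrow}$ for equal signs of $k_0$ and $B_{\uparrow\downarrow}$ for opposite signs. Thus $\alpha_\sigma=A_{\sigma\sigma}$, $\beta_\sigma=0$ and $\tau_\sigma=\tau_0$. The only nonzero $t^j$ on each side is $\tau_0^2\rho_j$.

For equal signs, Eq. (14) gives Eq. (21). For opposite signs and $\tau_0=1$ it gives

$$
hG=\begin{pmatrix}1&-\rho_L-\rho_R\\0&1\end{pmatrix},
$$

which is Eq. (23). The matrix $G$ is continuous in $A$ and $B$ when these are strict contractions. The values above are therefore true limits for $\rho_j<1$, and $\rho_j\to1$ is taken afterwards.

Finally, take $\tau_0=1$, equal signs of $k_0$ and $\epsilon_F=E_r$. Let $\rho(\epsilon)$ be Eq. (20) with $e_j=2\epsilon/\Omega$. The ladder then transmits in one direction only. We have $K(c,c')=\prod_{n=c'+1}^{c}\rho(\epsilon_n)$ for $c\ge c'$, and $K=0$ otherwise. At $T=V_p=0$, Eq. (8) becomes

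$$
I_s=\frac2h\int_0^{V_s}d\epsilon\sum_{n\ge0}\prod_{l=0}^{n-1}\rho(\epsilon+lV_s).
$$

As $V_s\to0^+$, the first $\Omega/2V_s+O(1)$ terms equal one. The remaining terms sum to $o(1/V_s)$, because $\rho$ decreases strictly above the gap. Hence $I_s\to\Omega/h$.

## References

1. S. Krinner, D. Stadler, D. Husmann, J.-P. Brantut, and T. Esslinger, Nature **517**, 64 (2015).
2. S. Krinner *et al.*, Proc. Natl. Acad. Sci. USA **113**, 8144 (2016).
3. P. Wang *et al.*, Phys. Rev. Lett. **109**, 095301 (2012); L. W. Cheuk *et al.*, *ibid.* **109**, 095302 (2012).
4. X. Dai and B. Liu, arXiv:2111.11054.
5. Y. Sekino, H. Tajima, and S. Uchino, arXiv:2002.12003.
6. M. Matsuo, Y. Sekino, and H. Tajima, arXiv:2607.19105.
7. Y. Tserkovnyak, A. Brataas, G. E. W. Bauer, and B. I. Halperin, Rev. Mod. Phys. **77**, 1375 (2005).
8. J. Xiao, G. E. W. Bauer, and A. Brataas, Phys. Rev. B **77**, 180407(R) (2008).
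9. X.-L. Qi, T. L. Hughes, and S.-C. Zhang, Nat. Phys. **4**, 273 (2008).
10. V. Fernández Becerra, M. Trif, and T. Hyart, arXiv:2012.02182.
11. J. E. Avron, A. Elgart, G. M. Graf, and L. Sadun, Phys. Rev. Lett. **87**, 236601 (2001).
12. E. Potanina, C. Flindt, M. Moskalets, and K. Brandner, Phys. Rev. X **11**, 021013 (2021).
13. M. Moskalets and M. Büttiker, Phys. Rev. B **66**, 205320 (2002).
14. E. N. Bratus', V. S. Shumeiko, and G. Wendin, Phys. Rev. Lett. **74**, 2110 (1995).
15. D. Averin and A. Bardas, Phys. Rev. Lett. **75**, 1831 (1995).
16. A. Brataas, Yu. V. Nazarov, and G. E. W. Bauer, Eur. Phys. J. B **22**, 99 (2001).
17. K. M. Schep *et al.*, Phys. Rev. B **56**, 10805 (1997).
18. P. Středa and P. Šeba, Phys. Rev. Lett. **90**, 256601 (2003).
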